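\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,enumerate}

\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}
\newtheorem{coro}[prop]{Corollary}
\newtheorem{theo}[prop]{Theorem}

\begin{document}

\title{Two results on the connectivity of domino tilings\\ in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Flips connect all domino tilings of a box of any dimension,
provided {\em one} domino is allowed to count negatively along the way.
Under the same rule, two tilings of a solid torus are connected
exactly when they have equal {\em flux}.
With no negative domino at all, the tilings of a cylinder of even height
over an arbitrary bipartite graph are connected by moves
involving four consecutive floors.
The region is never refined or enlarged.
\end{abstract}

In the plane, little besides flux keeps one domino tiling
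from being flipped into another.
For disks there is no obstruction at all (\cite{T}).
For annuli, the study of the flux polynomial
by Saldanha and Tomei (\cite{ST}) rests on the following fact.

\begin{theo}[\cite{STCR}]
\label{theo:STCR}
The flip classes of tilings of a wall-free quadriculated annulus
are the sets of tilings with a given flux.
\end{theo}

Both statements break down in dimension three:
already the $3 \times 3 \times 2$ box has tilings admitting no flip.
Theorem \ref{theo:main} below restores them in every dimension,
for boxes and solid tori, at the price of a single negative domino.
Theorem \ref{theo:floors} is a companion result about honest tilings.

\section{Antidominoes}

A {\it region} is a finite bipartite graph $R$,
whose $|R|$ vertices are black and white {\it cells}.
A {\it tiling} is a perfect matching and its edges are {\it dominoes}.
Write $[n]$ for the path with $n$ cells
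and $C_a$ for the cycle of even length $a \ge 4$.
A {\it box} is a Cartesian product of paths
and a {\it solid torus} is the product of a box with some $C_a$.
A {\it square} in a product is the product of two edges from different factors.
If one factor is a subregion of $\ZZ^2$, its unit squares also count.

A {\it signed tiling} is an integer function $t$ on edges
whose values around each cell add to $1$.
Tilings are the non-negative ones.
The number of {\it antidominoes} of $t$ is $\sum_e \max(0,-t(e))$.

For a walk $\pi$, let $[\pi]$ be the function on edges
which counts steps from black to white with sign $+$
and steps from white to black with sign $-$.
Adding $[\pi]$, for a closed walk $\pi$,
takes signed tilings to signed tilings.
A {\it flip} adds $[\pi]$ where $\pi$ goes once around a square,
in either direction.
Between honest tilings, this is the usual rotation of two parallel dominoes.
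We write $t \approx t'$ if $t$ and $t'$ are joined by a sequence of flips
in which {\it every signed tiling has at most one antidomino}.

In a solid torus $B \times C_a$, fix an oriented edge $c$ of $C_a$.
The {\it flux} of $t$ is the sum of the values of $t$ on the edges over $c$,
with sign $+$ if $c$ points from black to white and $-$ otherwise.
A square contains no such edge or two of them, traversed in opposite directions.
Flips therefore preserve flux.

\begin{theo}
\label{theo:main}
Let $t$ and $t'$ be tilings of a region $R$.
\begin{enumerate}[(a)]
\item{If $R$ is a box then $t \approx t'$.
For a box of dimension $d$ with sides at most $n$,
it suffices to use $d\,n^2 |R| \log |R|$ flips.}
\item{If $R$ is a solid torus, of any dimension,
then $t \approx t'$ if and only if $t$ and $t'$ have the same flux.}
\item{If $R = D \times B$, where $D \subset \ZZ^2$ is a quadriculated disk
and $B$ is a box with an even side, then $t \approx t'$.}
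\end{enumerate}
\end{theo}

The $3 \times 3 \times 2$ box shows that one antidomino is needed.
In Section \ref{sect:obst} we shall see that,
for general contractible regions, no fixed number is enough.

The {\it floors} of a cylinder $G \times [N]$ are the copies of $G$.
For $N$ even, the {\it vertical tiling} joins floor $2k-1$ to floor $2k$
for every $k$.
A cycle is {\it alternating} for a tiling if every other edge is a domino.
To {\it switch} it is to replace these dominoes by its remaining edges.

\begin{theo}
\label{theo:floors}
Let $R = G \times [N]$, with $G$ an arbitrary finite bipartite graph
and $N$ even.
Every tiling other than the vertical one has an alternating cycle,
contained in at most four consecutive floors,
whose switching increases by at least two
the number of dominoes shared with the vertical tiling.
Hence any two tilings are joined by at most $|R|/2$ switchings,
each within four consecutive floors.
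\end{theo}

Earlier connectivity theorems in dimension three or more
either modify the region or restrict its shape.
Milet and Saldanha (\cite{MS}) introduced the {\it trit},
the switching of a hexagon inside a $2 \times 2 \times 2$ cube,
and proved that flips and trits connect the tilings
of $D \times [2]$ for any planar disk $D$.
Freire, Klivans, Milet and Saldanha (\cite{FKMS}) showed that
tilings of equal flux are joined by flips and trits
after sufficiently many refinements.
The theorems of Saldanha (\cite{S}) and of Klivans and Saldanha (\cite{KS})
on cylinders require additional floors.
Hartarsky, Lichev and Toninelli (\cite{HLT}) connected the tilings
of $[2]^d$ by cycles of length at most $4d-4$.
They also proved that, in $[n]^d$, moves of bounded size cannot join
all pairs of tilings in fewer than a constant times $n^{d+1}$ steps,
which may be compared with the bound of order $n^{d+2}\log n$ in item (a).

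The driving question of the subject asks whether flips and trits,
or in higher dimensions some finite set of local moves,
connect the tilings of a box through honest tilings
(\cite{KS2}, \cite{HLT}).
We do not answer it.
A trit is a product of three flips with one antidomino, as we shall see,
so for $d = 3$ the connectivity in item (a)
is a weak form of the expected answer.

Three ideas are borrowed.
Allowing a single entry $-1$ is the device used
by Jacobson and Matthews (\cite{JM}) to connect Latin squares.
Superposing a tiling with a translate goes back at least to
Kenyon, Randall and Sinclair (\cite{KRS}).
Second differences of the numbers of dominoes between floors
appear in \cite{HLT}, where they serve to count the available moves.
The main new step is to make these numbers {\it convex}.

\section{Trains}

We cut a region into identical pieces and try to remove
all dominoes joining different pieces.
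A {\it train} is a region whose cells are partitioned into
induced subgraphs $K_1, \ldots, K_n$, the {\it cars},
together with color preserving isomorphisms $\tau: K_k \to K_{k+1}$.
Edges not contained in a car are {\it couplers}.
We require that each coupler join some $v \in K_k$ to some $w \in K_{k+1}$,
and that $w$ then be adjacent to $\tau v$ and $v$ to $\tau^{-1} w$.

Only two kinds of train will be used.
\begin{enumerate}[(I)]
\item{$R = G \times [2n]$.
The car $K_k$ consists of floors $2k-1$ and $2k$,
and $\tau$ raises cells by two floors.}
\item{$R = H \times [n]$ with $H = G \times C$,
where $C$ is either $[2]$ or an even cycle.
Let $\varphi$ be the automorphism of $H$ which exchanges the ends of $[2]$
or rotates the cycle by one step.
The cars are the floors and $\tau(x,k) = (\varphi x, k+1)$.}
\end{enumerate}
In both, $G$ is any bipartite graph, possibly a single cell.
The requirement on couplers is immediate in (I).
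In (II) it holds because $\varphi x$ is always adjacent to $x$.

Given a tiling $t$ of a train, let $p_k$ be the number of its dominoes
joining $K_k$ to $K_{k+1}$, with $p_0 = p_n = 0$.
For $0 < k < n$, set
\[ e_k = 2p_k - p_{k-1} - p_{k+1}. \]

Fix such a $k$. We superpose two matchings of the graph $K_k$:
the set $M$ of dominoes contained in $K_k$,
and the set $M'$ obtained by applying $\tau^{-1}$
to the dominoes contained in $K_{k+1}$.
Put a {\it mark} on $v \in K_k$ if $M$ misses $v$,
and a mark on $v$ if $M'$ misses $v$; a cell may receive both.
Each mark is caused by a domino of $t$ which is a coupler,
covering $v$ in the first case and $\tau v$ in the second.
The mark is {\it positive} if this coupler joins $K_k$ to $K_{k+1}$,
and {\it negative} otherwise.
There are $2p_k$ positive marks and $p_{k-1} + p_{k+1}$ negative ones.

In the multigraph $M \cup M'$, the degree of a cell
is two minus its number of marks.
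Thus each component is either an unmarked cycle (possibly a doubled edge)
or a path (possibly a single cell) carrying exactly two marks, at its ends.
Call a path {\it good} if both its marks are positive.
Counting marks with their signs,
\begin{equation}
\label{eq:good}
\text{$K_k$ contains at least $e_k/2$ good paths, pairwise disjoint.}
\end{equation}

A {\it bridge} at $v \in K_k$ is a walk of length two from $v$ to $\tau v$.
The coupler causing a positive mark at $v$ extends to a bridge at $v$,
whose other edge lies in a car.
Indeed, if the coupler is $vw$ take $v, w, \tau v$,
and if it joins $u \in K_k$ to $\tau v$ take $v, u, \tau v$.

Let $\gamma = v_0 v_1 \ldots v_m$ be a good path and let $\beta$, $\beta'$
be the bridges given by its marks at $v_0$ and $v_m$.
The {\it ribbon} of $\gamma$ is the closed walk
\[ \Omega = \gamma \cdot \beta' \cdot (\tau\gamma)^{-1} \cdot \beta^{-1}. \]

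\begin{prop}
\label{prop:ribbon}
The ribbon of a good path is a simple alternating cycle
contained in $K_k \cup K_{k+1}$.
Switching it lowers $p_k$ by two and changes no other $p_j$.
\end{prop}

If $m = 0$, the cells $v_0$ and $\tau v_0$ are covered by two different couplers,
and $\Omega$ is an alternating cycle of length four.

Suppose $m > 0$.
The edges of $\gamma$ belong alternately to $M$ and $M'$, never to both.
An edge of $M$ is a domino on $\gamma$ but its image on $\tau\gamma$ is not,
and the opposite holds for edges of $M'$.
Consider an end $v$ of $\gamma$.
If $v$ is missed by $M$, the adjacent edge of $\gamma$ belongs to $M'$.
Going from $\gamma$ to $\tau\gamma$ across the bridge,
we then see a non-domino, the coupler, a non-domino and a domino.
If $v$ is missed by $M'$ we see the same pattern in reverse order.
So $\Omega$ alternates.

We claim that the two marks are caused by different couplers.
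A coupler $vw$ causes a mark at $v$, missed by $M$,
and a mark at $\tau^{-1} w$, missed by $M'$.
A path joining these cells would start with an edge of $M'$
and end with an edge of $M$, and so have even length.
But $v$ and $\tau^{-1} w$ have opposite colors. This proves the claim.

The dominoes along $\Omega$ are therefore distinct, hence disjoint,
and $\Omega$ is simple.
It contains exactly two couplers, both of them dominoes.
Proposition \ref{prop:ribbon} follows.

\section{Switching a ribbon by flips}

A ribbon may be very long, but it is thin:
a single bridge can sweep it from one end to the other.

\begin{prop}
\label{prop:sweep}
In a train of kind (I) or (II), the ribbon of a good path $v_0 \ldots v_m$
can be switched by at most $2m+2$ flips,
with at most one antidomino at each step.
\end{prop}

Choose $\eps = \pm 1$ so that the switched tiling is $t + \eps[\Omega]$.
The function $\eps[\Omega]$ equals $-1$ on the dominoes of $\Omega$
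and $+1$ on its other edges.
In particular, $t + \eps[\sigma] \ge 0$ for every subpath $\sigma$ of $\Omega$.

Let $\sigma_{ij}$ be the subpath of $\Omega$ which goes from $\tau v_j$
back to $\tau v_0$, crosses $\beta$ to $v_0$ and follows $\gamma$ up to $v_i$.
For any walk $\pi$ from $v_i$ to $\tau v_j$, the walk $\sigma_{ij}\cdot\pi$
is closed and
\[ t(\pi) = \big(t + \eps[\sigma_{ij}]\big) + \eps[\pi] \]
is a signed tiling.
The term in parentheses is non-negative, so that $t(\pi)$
has no more antidominoes than there are negative steps in $\eps[\pi]$.
Signs alternate along a walk.
Hence $t(\pi)$ has at most one antidomino whenever $\pi$ is a bridge.
Also, $t(\beta) = t$ and $t(\beta') = t + \eps[\Omega]$.

We now fix a {\it standard} bridge at each cell.
In kind (I) there is only one bridge, the vertical one.
In kind (II) there are two bridges at $(x,k)$,
through $(x,k+1)$ and through $(\varphi x,k)$, and we choose the first.
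These two bound a square, so at most one flip is needed
at each end of $\gamma$ to pass between $\beta$ or $\beta'$
and the standard bridge.

It remains to advance along an edge.
Write $v = v_i$ and $v' = v_{i+1}$, with standard bridges
$\alpha = (v, u, \tau v)$ and $\alpha' = (v', u', \tau v')$.
The difference $t(\alpha') - t(\alpha)$ is $\eps[\omega]$, where
\[ \omega = (v,\ v',\ u',\ \tau v',\ \tau v,\ u,\ v). \]
There are three cases.

If the train is of kind (I) and $vv'$ is vertical,
then $\omega$ is a closed walk in a vertical line.
Thus $[\omega] = 0$ and there is nothing to do.

If the train is of kind (II) and $vv'$ is parallel to $C$,
we may, by symmetry, take $v = (x,k)$ and $v' = (\varphi x,k)$.
Then $u' = \tau v$, the excursion to $\tau v'$ cancels,
and what is left of $\omega$ is a square. One flip suffices.

Otherwise $vv'$ is parallel to an edge of $G$.
Then $\omega$ bounds two squares sharing the edge $uu'$,
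and we may flip them in either order.
The intermediate signed tiling is $t(\pi)$ or $t(\pi')$, where
\[ \pi = (v',\ u',\ u,\ \tau v), \qquad \pi' = (v,\ u,\ u',\ \tau v'). \]
These walks traverse their middle edge in opposite directions.
So one of $\eps[\pi]$ and $\eps[\pi']$ has signs $+,-,+$,
and the corresponding order creates at most one antidomino.
This completes the proof of Proposition \ref{prop:sweep}.

\section{The proofs}

Call a tiling of a train {\it uncoupled} if none of its dominoes is a coupler.

\begin{prop}
\label{prop:uncouple}
In a train $R$ of kind (I) or (II) with $n$ cars,
every tiling can be uncoupled by switching ribbons.
This can be done with at most $\frac13 n^2 |R| \log |R|$ flips
and at most one antidomino at each step.
\end{prop}

Set $P = p_1 + \cdots + p_{n-1}$ and suppose $P > 0$.
Let $e$ be the largest $e_k$.
The sequence $p_k - e\,k(n-k)/2$ is convex and vanishes at $k = 0$ and $k = n$,
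so it is non-positive.
Summing over $k$,
\[ 0 < P \le e\,(n^3 - n)/12. \]
In particular $e > 0$.
By (\ref{eq:good}), some car contains at least $e/2$ disjoint good paths.
A car has $|R|/n$ cells, and so one of these paths has at most
\[ \frac{2|R|}{n e} \le \frac{n^2 |R|}{6P} \]
cells.
By Propositions \ref{prop:ribbon} and \ref{prop:sweep},
switching its ribbon lowers $P$ by two
and costs at most $n^2|R|/(3P)$ flips.
Repeat until $P = 0$.
The successive positive values of $P$ are distinct integers
between $2$ and $|R|$, so their reciprocals add to at most $\log |R|$.
Proposition \ref{prop:uncouple} is proved.

\medskip

We turn to Theorem \ref{theo:floors}.
View $G \times [N]$ as a train of kind (I).
The dominoes of the vertical tiling are then
the vertical edges contained in cars.

If the tiling is not uncoupled, we have just found a ribbon,
which lies in two consecutive cars, that is, in four floors.
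Switching it transports each domino of $\gamma$ or $\tau\gamma$
to the other car, by $\tau^{\pm 1}$.
This does not alter the number of vertical dominoes inside cars.
It also trades each of the two couplers for the other edge of its bridge,
a vertical edge inside a car. The gain is two.

If the tiling is uncoupled but not vertical,
take a car containing a horizontal domino.
The horizontal dominoes of its two floors project to two matchings of $G$
covering the same cells.
A component of their union is a cycle or a doubled edge,
with $\ell \ge 2$ cells.
The $\ell$ dominoes and the $\ell$ vertical edges over this component
form an alternating cycle, and the gain is $\ell$.

The vertical tiling has $|R|/2$ dominoes and so is reached
in at most $|R|/4$ switchings. This proves Theorem \ref{theo:floors}.

\medskip

Consider now Theorem \ref{theo:main}, starting with item (a).
A box which admits a tiling has an even side; make it vertical.
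Proposition \ref{prop:uncouple}, for kind (I), takes $t$
to a union of tilings of boxes of height two.
Each of these is a train of kind (II), with $C = [2]$,
along any of its horizontal directions, of whatever parity.
Uncouple the pieces one at a time along the first horizontal direction,
then the resulting pieces along the second, and so on.
After $d$ rounds in all, each piece is a single vertical edge
and we have reached the vertical tiling.

In each round the pieces are disjoint,
so a round takes at most $\frac13 n^2|R|\log|R|$ flips.
Doing the same for $t'$ and reversing the sequence yields item (a).

For item (b), let $R = B \times C_a$.
We have seen that equality of fluxes is necessary.
Conversely, $R$ is a train of kind (II), with $C = C_a$,
along any direction of $B$, and so are the pieces obtained by uncoupling.
We may therefore assume that $t$ and $t'$ have all their dominoes
contained in the circles $\{b\} \times C_a$.

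Each circle has two tilings, whose contributions to the flux differ by one.
Call the circle {\it high} or {\it low} accordingly.
The flux then determines the number of high circles.
Neighboring circles are oppositely colored.
It follows that one is high and the other low exactly when
their dominoes lie side by side.
In this case $a/2$ flips turn all these dominoes across the two circles,
and $a/2$ further flips turn them back along the circles
in the other position.
The high circle is now low and vice versa.
Since $B$ is connected, such exchanges join any two arrangements
with the same number of high circles. This gives item (b).

For item (c), the rounds used in item (a),
performed along the directions of $B$,
take $t$ to a union of tilings of copies of $D \times [2]$.
By the theorem of Milet and Saldanha quoted above,
flips and trits join each of these to the vertical tiling.

It only remains to perform a trit.
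Its hexagon bounds three squares of a cube, meeting at a cell $o$.
Flip them one after the other.
After one or two flips we have added a subpath of the alternating hexagon,
which keeps the function non-negative,
together with a walk of length two through $o$,
which creates at most one antidomino.
The proof of Theorem \ref{theo:main} is complete.

\medskip

Theorem \ref{theo:main} provides a Markov chain made of flips alone.
Start from a tiling, choose a square and an orientation uniformly at random,
and perform the flip unless it would result in more than one antidomino.
Signed tilings with at most one antidomino are finite in number
and the transition probabilities are symmetric.
The stationary measure on the class of the initial state is therefore uniform,
and we obtain the following.

\begin{coro}
In a box of any dimension, this chain almost surely visits all tilings
with the same positive limiting frequency.
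In a solid torus, the same holds for all tilings with the initial flux.
\end{coro}

We make no claim about its mixing time.

\section{Two obstructions}
\label{sect:obst}

The translations $\tau$ are essential:
Theorem \ref{theo:main} is not a consequence of topology.

\begin{prop}
For each even $r \ge 2$ there is a contractible union of unit cubes
in three-space with exactly two tilings,
such that any sequence of flips joining them
passes through a signed tiling with at least $r/16$ antidominoes.
\end{prop}

Start with the plate $[r+1] \times [r+1]$.
Attach a cell above each of its black inner cells
and below each of its white inner cells.
Each attached cell has only one neighbor,
so its edge has value $1$ in every signed tiling.
The outer ring of the plate is left, and it has two tilings $t$ and $t'$.

The only squares are the $r^2$ squares of the plate.
Along a sequence of flips from $t$ to $t'$,
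let $h(s)$ be the net number of counterclockwise flips
performed so far on the square $s$.
At the start $h = 0$ and at the end $h$ is a constant $\pm 1$.
At some moment, then, $h$ vanishes on exactly half the squares.

Call a row or column of squares {\it mixed} if it contains
both zero and non-zero values of $h$.
At that moment at least $r/2$ rows or at least $r/2$ columns are mixed.
Otherwise the unmixed rows and columns, which cross each other,
would all be of the same type,
leaving fewer than $r^2/4$ squares for the other type.

Hence at least $r/2$ edges of the plate, not on the ring, have non-zero value.
Each of them has an inner end,
where the values on the edges of the plate add to zero.
So each is, or touches, an edge of negative value.
An edge of the plate touches at most six others,
and the proposition follows.

\medskip

One might hope to dispense with the antidomino
by replacing each long switching with bounded moves performed near it.
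This cannot be done for arbitrary alternating cycles,
even with unlimited room.

\begin{prop}
For each even $r \ge 2$ there is a tiling of $\ZZ^3$
which has a finite alternating cycle but none of diameter less than $r$.
\end{prop}

Let black cells be those with $x+y+z$ even
and let $\mathbf{i}, \mathbf{j}, \mathbf{k}$ be the coordinate vectors.
Consider the skew lines of black cells
\[ L = \{(s,0,-s) : s \in \ZZ\}, \qquad L' = \{(s,r,s) : s \in \ZZ\}. \]
Match the black cell $b$ with $b + \mu(b)$,
where $\mu = \mathbf{i}$ on $L$, $\mu = -\mathbf{i}$ on $L'$
and $\mu = \mathbf{k}$ elsewhere.
This is a tiling, because $L + \mathbf{i} = L + \mathbf{k}$
and $L' - \mathbf{i} = L' + \mathbf{k}$.
An alternating cycle is a cycle of black cells
with steps $b \mapsto b + \mu(b) - \nu$,
where $\nu \ne \mu(b)$ is a unit lattice vector.

Outside $L'$, no step decreases either of the forms $x + z \pm y$.
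On a cycle avoiding $L'$ both forms are thus constant.
The cycle is then confined to a line parallel to $L$,
on which all its steps are equal:
$\mathbf{i} - \mathbf{k}$ on $L$ itself
and $\mathbf{k} - \mathbf{i}$ on any other line.
This is absurd.
The forms $z - x \pm y$ show in the same way that no cycle avoids $L$.
So every alternating cycle meets both lines and has diameter at least $r$.

To exhibit one, write $r = 2\rho$.
Follow $L$ from $(-\rho,0,\rho)$ to $(\rho-1,0,1-\rho)$.
One step $\mathbf{i}+\mathbf{j}$ and $r-1$ steps $\mathbf{k}+\mathbf{j}$
lead to $(\rho,r,\rho)$.
Follow $L'$ down to $(1-\rho,r,1-\rho)$.
One step $-\mathbf{i}-\mathbf{j}$ and $r-1$ steps $\mathbf{k}-\mathbf{j}$
return to the starting cell, and the proposition is proved.

\medskip

Any proof that bounded moves connect the honest tilings of a box
must therefore use more than the neighborhood of the cycle being switched.

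\end{document}
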